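\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\adj}{^{\mathrm{adj}}}

\title{Smoothability of half-canonical Gorenstein curves in codimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

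\begin{document}
\maketitle

\begin{abstract}
Ablett and Coughlan showed that special subfamilies of the half-canonical Gorenstein curves in $\PP^5$ with SSY Betti tables deform to curves with CGKK Betti tables. We decide the question for every curve with an SSY Betti table, reduced or not. All are smoothable except for the general members of two families, of degrees 15 and 16. In each of these families one explicit equation singles out the smoothable curves. It follows that in degrees 15 and 16 the Hilbert scheme of half-canonical Gorenstein curves has exactly two irreducible components.
\end{abstract}

\section{Introduction}

\subsection*{Half-canonical Gorenstein curves}
Gorenstein ideals of codimension three are generated by Pfaffians \cite{BE}, and so they deform freely. Nothing as simple holds in codimension four. Curves of regularity four are a natural test case, since they share their Betti tables with Calabi--Yau threefolds in $\PP^7$. We work over $\CC$, and $S$ is the homogeneous coordinate ring of $\PP^5$.

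\begin{definition}
A \emph{curve} is a closed subscheme $C\subset\PP^5$ whose coordinate ring $A=S/I$ is Gorenstein of dimension two, with $h$-vector $(1,4,d-10,4,1)$.
\end{definition}

Thus $C$ has degree $d$ and $\omega_A\cong A(2)$. It may be reducible or nonreduced. The curves of degree $d$ form an open subset $\cH_d$ of the Hilbert scheme.

\subsection*{Earlier work on classification and smoothing}
Schenck, Stillman and Yuan \cite{SSY} found that sixteen Betti tables are possible. Following \cite{K+}, we name a table by its quadratic strand $[b_{12}b_{23}b_{34}]$. Eight tables belong to the nonsingular threefolds of \cite{CGKK} and are called CGKK tables. The other eight, SSY 1 to SSY 8, are
\[[210],\ [310],\ [430],\ [420],\ [331],\ [441],\ [551],\ [562].\]
Curves with these tables were constructed in \cite{SSY,Ab,K+}. We call a curve \emph{smoothable} if it is a flat limit of nonsingular curves with a CGKK table.

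Ablett and Coughlan \cite[Theorem 1.2]{AC}, building on computations of Stevens, consider one or two families for each SSY table. They prove that each contains a subfamily whose general member deforms to a curve with a CGKK table. For six of their ten families the subfamily is proper. This leaves open the general members of those six families, and all curves outside their list.

\subsection*{The results of this paper}
Two families from \cite{AC} turn out to be exceptional. Take pairs of coordinates $x=(x_0,x_1)$, $y=(y_0,y_1)$, $z=(z_0,z_1)$ and $2\times2$ matrices $P,Q$, where $P$ has quadratic entries. Consider the curves with ideal
\begin{equation}\label{two}
I=\big((x)(y),\,Px,\,Qy,\,H\big),\qquad
\begin{aligned}H&\equiv\det P \bmod (y),\\ H&\equiv\det Q\bmod (x).\end{aligned}
\end{equation}
They lie in two solids (copies of $\PP^3$) which meet in the line $\ell=V(x,y)$. In family [441b]a the entries of $Q$ are quadratic, and we put
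\[\delta=\det\frac{\partial^2P}{\partial z_0\partial z_1}-\det\frac{\partial^2Q}{\partial z_0\partial z_1}\in\CC.\]
In family [562]b the matrix $Q$ has a linear row $L$ and a cubic row $D$, and we call $V(x,L\cdot y)$ the \emph{quadric surface} of $C$. Each family has a nonreduced limiting form in which the two solids coincide. Lemma \ref{double} describes these curves and defines $\delta$ and the quadric surface for them. We count them as members of the two families.

\begin{theorem}\label{main}
Let $C$ be any curve with an SSY Betti table.
\begin{enumerate}
\item[\rm(i)] If $C$ is in neither {\rm[562]b} nor {\rm[441b]a}, then $C$ is smoothable.
\item[\rm(ii)] A curve in {\rm[562]b} is smoothable if and only if its quadric surface is singular.
\item[\rm(iii)] A curve in {\rm[441b]a} is smoothable if and only if $\delta=0$.
\item[\rm(iv)] If $C$ is not smoothable, then it has no flat deformation to any curve with a CGKK Betti table.
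\end{enumerate}
\end{theorem}

So for six of the eight SSY tables every curve is smoothable. For the other two, the passage to a subfamily in \cite{AC} cannot be avoided, and Theorem \ref{main} identifies the largest subfamily that works.

\begin{corollary}\label{comp}
Each of $\cH_{15}$ and $\cH_{16}$ has exactly two irreducible components. One is the locus of smoothable curves, and the other is the closure of {\rm[562]b} or {\rm[441b]a} respectively. Both components have dimension $65$ for $d=15$, and both have dimension $68$ for $d=16$.
\end{corollary}

This resembles Horikawa's two components of numerical quintic surfaces \cite{Ho}.

\subsection*{How the results are proved}
Section \ref{sec2} sorts the curves by their quadrics; the Artinian counterpart is in \cite{K+}. Section \ref{sec3} treats the two exceptional families. Section \ref{sec4} gives a smoothing criterion for curves on Pfaffian surfaces, which Sections \ref{sec5} and \ref{sec6} apply to the remaining curves.

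Several ideas are borrowed. The construction in Section \ref{sec4} extends Ablett's residual constructions \cite{Ab}, and is a form of connected sum \cite{AAM}. For the curves of Section \ref{sec5} it has an Artinian forerunner in \cite{IS}. The smoothing criterion uses Kustin--Miller unprojection \cite{KM,PR}, in the form of the bilinkage used in \cite{CGKK}. The proofs below involve no computer calculations.

We use two remarks throughout. First, smoothability is a closed condition, so we may replace $C$ by the general member of an irreducible family containing it. Second, suppose that the flat limit of ideals $I_t$ contains $I$, and that $I_t$ has the Hilbert function of $I$ whenever its codimension is at least four. Then the limit equals $I$.

A bar denotes reduction modulo two general linear forms. For pairs $a,b$ we write $a\wedge b=a_0b_1-a_1b_0$ and $a^\perp=(a_1,-a_0)$. For a skew matrix $M$ of odd size, $\Pf M$ is the vector of signed submaximal Pfaffians.

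\section{The quadrics through a curve}\label{sec2}

\begin{lemma}\label{link}
Let $\fa,\fb\subset A$ be proper homogeneous ideals with $\fa\fb=0$ and $\dim\fa\bar A+\dim\fb\bar A\ge d$. Then each is the annihilator of the other, $A/\fa$ and $A/\fb$ are Cohen--Macaulay of dimension two, and $\fa\cong\omega_{A/\fb}(-2)$.
\end{lemma}
\begin{proof}
The ring $A$ is free of rank $d$ over the polynomial ring in the two linear forms. Generators of $\fa$ and $\fb$ give a complex $A^p\to A\to A^q$ of free modules. At the origin its maps have ranks $\dim\fa\bar A$ and, by Gorenstein duality, $\dim\fb\bar A$. So the complex is exact and both maps have constant rank. Hence $\fa=\Hom(A/\fb,A)$ is a direct summand of $A$. The same holds for $\fb$.
\end{proof}

Adapting a word from \cite{AC}, we say that $C$ has an \emph{ear} if $I\supset y(x_0,x_1,x_2)$, for independent linear forms $x_i$ and a linear form $y\ne0$. We allow $y\in(x_0,x_1,x_2)$. An ear in $I$ or $\bar I$ forces $b_{34}>0$. So does a product $(x_0,x_1)(y_0,y_1)$ in four independent forms.

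\begin{proposition}\label{quad}
Let $C$ have an SSY table other than $[420]$, and no ear. Then one of the following holds, with $x=(x_0,x_1)$ independent linear forms.
\begin{enumerate}
\item[\rm(i)] The table is $[210]$, $[310]$ or $[430]$, and $I\supset y(x)$ for a linear form $y\neq0$.
\item[\rm(ii)] The table is $[441]$ or $[562]$. Either $I\supset(x)(y_0,y_1)$ with all four forms independent, or $(x)^2\subset I$ and $I_2\subset(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write a linear syzygy as $\sum x_iQ_i=0$ with as few terms as possible. If there are two terms, we get $y(x)\subset I$. If there are three, the $Q_i$ are the minors of a $2\times3$ matrix with first row $(x_i)$, and the second row is another syzygy. This settles $[210]$ and $[310]$.

Write a linear second syzygy as $\sum x_ie_i$ with the least number $r$ of terms. Then $e_i=\sum_j x_jQ_{ij}$ for a skew matrix $(Q_{ij})$ of quadrics of $I$ which kills the vector $(x_j)$. Hence $r\ge3$, and $r=3$ gives an ear. This excludes $[331]$.

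For the remaining tables we show that $\bar I_2$ has infinitely many zeros. For $[430]$, $[441]$ and $[562]$, the ring $\bar S/(\bar I_2)$ is larger in degree 3 than in degree 2. So the restriction of $\bar I_2$ to a general plane does not generate all cubics. A quaternary form which is not a cone has nonzero Hessian \cite{GN}, so a general linear form acts injectively on $\bar A_1$. The restriction therefore contains four independent conics. They have a common zero, since otherwise they would generate all cubics.

For $[551]$ we have $r\ge4$, and so $r=4$ over $\bar S$. The $Q_{ij}$ are then the six minors of a $2\times4$ matrix whose first row is a basis of $\bar S_1$. They are dependent, so they do not define a finite scheme. After row and column operations the second row is therefore $(0,0,y_0,y_1)$, with $y_0,y_1$ independent because $r=4$. Thus $(x)(y)\subset\bar I$. These two ideals span orthogonal subspaces of the 5-dimensional space $\bar A_2$. One subspace has dimension at most 2, so $\bar I_2$ lies in $(x)$ or in $(y)$.

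In all these cases $V(I_2)$ contains an irreducible threefold. It is degenerate, because it lies on four independent quadrics. If it spanned a hyperplane, there would be an ear. So it is a solid, and $I_2\subset(x)$.

Let $U=\{a\in S_1^{\oplus2}:a\cdot x\in I\}$, of dimension $b_{12}+1$. On $\PP^1$ consider
\[\pi\colon U\otimes\cO(-1)\to S_1\otimes\cO,\qquad a\mapsto\lambda\cdot a .\]
Its kernel at $\lambda$ is the space of linear forms killing $\lambda^\perp\cdot x$ in $A$, which has dimension at most 2. Write $\mathcal N=\ker\pi=\bigoplus\cO(-\epsilon_i-1)$. Here $\epsilon_i\ge1$, and each $\epsilon_i=1$ gives a form $y$ with $y(x)\subset I$. The cokernel $\mathcal C$ is globally generated of degree $b_{12}+1-\sum(\epsilon_i+1)$. Its torsion $\mathcal T$ needs at most $2-\operatorname{rank}\mathcal N$ generators locally.

The linear syzygies of $I_2$ form the kernel of $S_1\otimes U\to S_2^{\oplus2}$. This is the hypercohomology $\mathbb H^{-1}$ of the complex $\operatorname{Sym}^2(\pi)(1)$. As $\pi$ is quasi-isomorphic to $\mathcal N[1]\oplus\mathcal C$, we get
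\[b_{23}=h^1\big({\textstyle\bigwedge^2}\mathcal N\otimes\cO(1)\big)+\sum h^0(\mathcal C(-\epsilon_i))+\operatorname{length}{\textstyle\bigwedge^2}\mathcal T .\]
If $\mathcal N=0$, then $b_{23}\le(b_{12}+1)/2$, which is false. If $\mathcal N$ has rank one, then $b_{23}\le b_{12}-\epsilon_1$, so the table is $[430]$ and $\epsilon_1=1$. If $\mathcal N$ has rank two, then $\mathcal T=0$. In that case $b_{23}=2b_{12}-4$ when $\epsilon_1=\epsilon_2=1$. The other possibilities give $(b_{12},b_{23})=(5,4)$, or $(4,3)$ with $\{\epsilon_1,\epsilon_2\}=\{1,2\}$.

So $[551]$ is excluded, $[430]$ satisfies (i), and for $[441]$ and $[562]$ we have $(x)(y_0,y_1)\subset I$. If these four forms spanned a space of dimension three, there would be an ear.
\end{proof}

\section{Deformations in degrees 15 and 16}\label{sec3}

\subsection{Families [550]a, [400]a and [420]a}
The CGKK tables in degrees 15 and 16 are $[550]$ and $[400]$.

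\begin{lemma}\label{six}
The curves with tables $[550]$ and $[400]$ form irreducible families of dimensions $65$ and $68$. They are smoothable, and so is every curve with table $[420]$.
\end{lemma}
\begin{proof}
The table $[400]$ is that of a complete intersection of four quadrics. By \cite[Theorem 1]{CGNW}, a graded Gorenstein ideal of codimension four with six generators is a hypersurface section of the Pfaffians of a $5\times5$ skew matrix. The Hilbert series fixes the degrees. For $[550]$ the matrix is linear and the hypersurface is a cubic. The general such curve is a nonsingular cubic section of a quintic del Pezzo surface, and depends on $35+30$ parameters. For $[420]$ the hypersurface is a quadric, and the matrix has a zero entry of degree 0. Replacing it by $t$ gives a complete intersection, as in \cite[\S3.2]{AC}.
\end{proof}

A nonsingular curve lies on no reducible quadric. By Proposition \ref{quad} its table is CGKK or $[420]$. Hence \emph{every limit of nonsingular curves is smoothable}.

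\subsection{Curves in two solids}

\begin{lemma}\label{solids}
The curves of degree $15$ or $16$ with $I\supset(x)(y)$, where $x_0,x_1,y_0,y_1$ are independent, are given exactly by the ideals \eqref{two} of codimension four, up to exchanging $x$ and $y$.
\end{lemma}
\begin{proof}
In $\bar A$ the ideals $(x)$ and $(y)$ sum to the maximal ideal and share the socle, so Lemma \ref{link} applies. Thus $A/(y)$ has codimension two in $S/(y)$, with $\omega_{A/(y)}(-2)=(x)A$. By Hilbert--Burch, $x_0,x_1$ satisfy three minimal relations over $S/(y)$. Their coefficients have degrees adding up to 5, and their minors define $A/(y)$. One relation is $x^\perp$, and the others form a matrix $P$. So
\[I\cap(x)=(x)(y)+(Px),\qquad I+(y)=(y,Px,\det P).\]
The same holds for $y$, with a matrix $Q$. The rows have degrees $(2,2)$ or $(1,3)$, and $d$ determines which occur. Choose $H\in I$ congruent to $\det P$ modulo $(y)$. Then $I=((x)(y),Px,Qy,H)$, so $H\equiv c\det Q$ modulo $(x,Qy)$ with $c\neq0$. Adjusting $H$ and rescaling a row of $Q$ gives \eqref{two}.

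Conversely, let \eqref{two} have codimension four. The coefficient of $\det Q$ in any syzygy of $(Qy,\det Q)$ over $S/(x)$ lies in $(y)$. Also $(x,y)H$ lies in the ideal of the other generators. So $I\cap(x)$ is as above, and $A$ is an extension of $A/(x)$ by $\omega_{A/(y)}(-2)$. It is therefore Cohen--Macaulay with the required $h$-vector. The socles of $(x)\bar A$ and $(y)\bar A$ lie in degree 4, so $A$ is Gorenstein.
\end{proof}

\begin{lemma}\label{double}
Suppose that $C$ has no ear, $(x)^2\subset I$ and $I_2\subset(x)$. In suitable coordinates $I$ has the following form, with $P,P',f,f',u,m,D$ over $T=\CC[y,z]$.
\begin{enumerate}
\item[\rm(i)] If $d=16$, then
\[I=\big((x)^2,\ x\wedge y,\ Px,\ Py+P'x,\ \det P+f\cdot x\big),\]
where $f\cdot y=\tr(P\adj P')$. We put $\delta=\tr(P_*\adj P'_*)$, where $*$ denotes $\partial^2/\partial z_0\partial z_1$.
\item[\rm(ii)] If $d=15$, then
\[I=\big((x)^2,\ x\wedge y,\ x\wedge u,\ gm+Px,\ D\cdot y+f\cdot x,\ D\cdot u+f'\cdot x\big),\]
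where $u,m$ are pairs of linear forms, $g=y\wedge u$, $D\cdot x=m\wedge Px$ and $\det P+f\cdot u=f'\cdot y$. The quadric surface of $C$ is $V(x,g)$.
\end{enumerate}
Moreover, $C$ is a limit of curves \eqref{two}. In {\rm(i)} these have $\delta=0$ if $C$ does, and in {\rm(ii)} they have the same quadric surface as $C$.
\end{lemma}
\begin{proof}
Every nonzero element of $I_2/(x)^2_2$ has the form $x\wedge y$. The forms $y_0,y_1$ are independent in $T=S/(x)$, as there is no ear.

(i) The linear forms killing $(x)\bar A$ lie in $(x)$. By duality $(x)\bar A$ has Hilbert function $(0,2,3,2,1)$, so Lemma \ref{link} applies with $\fa=\fb=(x)$. As before, the relations on $x$ over $T$ are $y^\perp$ and the rows of a quadratic matrix $P$, and the minors $Py,\det P$ define $A/(x)$. This gives the stated generators.

Put $\tau=\tr(P\adj P')$ and $\Delta=\tau-f\cdot y$. Since $P\adj P'+{P'}\adj P=\tau$, the generators give $(\tau-yf^{\mathsf T})x=0$ in $A$. The rows of this matrix are thus combinations of $y^\perp$ and the rows of $P$. Applying it to $y$ gives $\Delta y=BPy$ for a quadratic matrix $B$. The two cubics $Py$ are coprime, because their ideal contains $(y)\det P$. So $y\wedge BPy=0$ forces $B=cP\adj+y\nu^{\mathsf T}$, with $c$ constant and $\nu$ linear. Hence
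\begin{equation}\label{D16}\Delta=c\det P+\nu\cdot Py.\end{equation}
Replacing $P'$ by $P'-cP/2$ and $f$ by $f+P^{\mathsf T}\nu$ makes $\Delta=0$ without changing $I$.

For $t\ne0$ take \eqref{two} with the pairs $x\pm ty$, the matrices $P\pm tP'$ and the quartic $\det P+f\cdot x+t^2\det P'$. Its limit contains $I$, and its invariant is $2t\delta$.

(ii) The quadrics are $(x)^2$, $x\wedge y$ and $x\wedge u$. Every nonzero combination of $y$ and $u$ has independent entries, so $g$ is irreducible. As $\bar g$ is not a square, the linear forms killing $(x)\bar A$ again lie in $(x)$, and $\dim(x)\bar A=7$. Since $g(x)\subset I$, Lemma \ref{link} applies to $(x)$ and $(x,g)$. Their quotient is Cohen--Macaulay of multiplicity one, so it is a shift of $T/(m)$. The four relations on $\omega_{A/(x)}(-2)=(x,g)A$ are therefore $x\wedge y$, $x\wedge u$ and $gm+Px$. Their maximal minors are $gm$, $D\cdot y$ and $D\cdot u$. This gives the stated generators. It also shows that the relations on $x$ alone are generated by $y^\perp,u^\perp,D$.

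Put $\Delta=\det P+f\cdot u-f'\cdot y$. The identity $u(D\cdot y)-y(D\cdot u)=-gP\adj m$ gives $(\det P+uf^{\mathsf T}-yf'^{\mathsf T})x=0$ in $A$. Applying this matrix to $y$ gives $\Delta y\equiv(D\cdot y)\lambda$ modulo $g$, for a pair $\lambda$ of linear forms. Now $g\nmid D\cdot y$, or else $g$ would divide all the minors. So $g$ divides $y\wedge\lambda$, and $\lambda$ is a constant combination of $y$ and $u$. Hence
\begin{equation}\label{D15}\Delta\in(g,\,D\cdot y,\,D\cdot u).\end{equation}
Changing $f,f'$ by multiples of $D$ and $u^\perp$ makes $\Delta=0$.

For $t\neq0$ take the pairs $x$ and $\eta=x+ty$. Let $P_t=P-t^{-1}m(u^\perp)^{\mathsf T}$, let $Q_t$ have rows $u^\perp$ and $D+tf$, and put $H_t=D\cdot u+f'\cdot x+tf\cdot u$. Then $H_t\equiv\det Q_t$ modulo $(x)$ and $H_t\equiv-t\det P_t$ modulo $(\eta)$. After rescaling a row this gives an ideal \eqref{two}, with quadric surface $V(x,g)$. It contains $x\wedge y$, $x\wedge u+tg$ and $gm+Px$. Hence it contains $D\cdot x$ and $D\cdot y+f\cdot\eta$, and so its limit contains $I$.
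\end{proof}

\subsection{Family [441b]a}
Restrict $(P,Q)$ to $\ell$ and write the result as $p(z)=p_0z_0^2+p_1z_0z_1+p_2z_1^2$ with $p_i\in\CC^8$. Let $q$ be the nondegenerate quadratic form $\det P-\det Q$ on $\CC^8$. In Lemma \ref{double}(i) use $(P,P')$ and $q=\tr(P\adj P')$ instead. The only equation imposed on the matrices is $q(p(z))=0$, and $\delta=q(p_1)$. Expanding this equation shows that the span of the $p_i$ is isotropic if $\delta=0$. If $\delta\neq0$, it is nondegenerate of dimension three.

\begin{proposition}\label{p16}
Family {\rm[441b]a} is irreducible of dimension $68$, and its general member has $\delta\ne0$. Every member with $\delta=0$ is smoothable.
\end{proposition}
\begin{proof}
By Lemma \ref{double} we need only consider \eqref{two}. The triples $(p_i)$ satisfy five equations in $\CC^{24}$. Those with $\delta=0$ form an irreducible set of dimension 18, because isotropic 3-spaces form an irreducible variety of dimension 9. The others form one orbit of $\mathrm{SO}_8\times\CC^*$. This orbit is therefore dense, of dimension 19. The solids depend on 16 parameters and each pencil of cubics on 28. Proportionality of the two quartics on $\ell$ is 4 conditions, so the total is 68.

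Let $(p_i)$ be general with $\delta=0$. By Witt's theorem an element of $\mathrm{SO}_4$ carries $P^{\mathsf T}|_\ell$ to $Q|_\ell$. It is given by left and right multiplication by elements of $\mathrm{SL}_2$, so we may assume that $Q|_\ell=P^{\mathsf T}|_\ell$. Choose $R$ with $R\equiv P$ modulo $(y)$ and $R^{\mathsf T}\equiv Q$ modulo $(x)$. Then $I$ is generated by the $2\times2$ minors of
\[\begin{pmatrix}0&(x^\perp)^{\mathsf T}\\ y^\perp&R\end{pmatrix}.\]
This is the subfamily [441b]ai of \cite[\S3.5]{AC}. As shown there, replacing $0$ by $t$ gives a complete intersection of four quadrics.
\end{proof}

\subsection{Family [562]b}

\begin{proposition}\label{p15}
Family {\rm[562]b} is irreducible of dimension $65$, and its general member has a nonsingular quadric surface. Every member with a singular quadric surface is smoothable.
\end{proposition}
\begin{proof}
Again we consider \eqref{two}. The surface is nonsingular exactly when $L_0,L_1$ are independent on $\ell$. On $\ell$, the condition $\det P=L\wedge D$ gives five equations in $\CC^{24}$. The solutions with $L$ of rank 2, 1 and 0 have dimensions 19, 18 and 15, and the first set is irreducible. So the first set is dense, and the family has dimension $16+28+(6+19)-4=65$. The singular surfaces are cut out by one more equation, so the third set lies in the closure of the second.

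Suppose the surface is singular. We may now assume that $L|_\ell\ne0$ and, varying $L$ off $\ell$, that the surface has rank three. Choose coordinates with $L=(z_0,-y_1)$. Then $z_0$ divides $\det P|_\ell$, and after a row operation it divides the first row of $P|_\ell$. So we can take
\[Px=(x\wedge\gamma,\ p\cdot x),\qquad\gamma=\Gamma x+z_0\beta,\]
with $\Gamma$ a linear matrix and $\beta$ a linear pair. Here $\det P=p\cdot\gamma$, so $D_1=p\cdot\beta$ on $\ell$. Adding multiples of $y^\perp$ and $L$ to $D$, we may assume that $D_1=p\cdot\beta$. Then $H=p\cdot\gamma+y_1D_0$.

Put $\Theta=y_1\,\mathrm{Id}+t\Gamma$, and let $I_t$ be generated by
\[z_0y_0-\det\Theta,\quad a=y_0x+t\Theta\adj\beta,\quad a'=\Theta x+tz_0\beta,\quad G=p\cdot x-tD_0.\]
Let $\varepsilon$ be the matrix of $v\mapsto v^\perp$. Up to sign, the five quadrics are $\Pf X$ and the entries of $X\binom{x}{t\beta}$, for the skew matrix
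$X=\left(\begin{smallmatrix}y_0\varepsilon&\varepsilon\Theta\adj\\ \varepsilon\Theta&z_0\varepsilon\end{smallmatrix}\right)$.
They are therefore the Pfaffians of a linear $5\times5$ matrix. Moreover
\[x\wedge a'=t\,x\wedge\gamma,\quad p\cdot a'-y_1G=tH,\quad p\cdot a-y_0G=t\,D\cdot y+O(t^2).\]
So the limit of $I_t$ contains $I$, and $C$ is a limit of curves with table $[550]$.
\end{proof}

\subsection{Obstructions from liftings}

\begin{proposition}\label{obs}
A curve in {\rm[441b]a} with $\delta\ne0$ is not smoothable. Neither is a curve in {\rm[562]b} with nonsingular quadric surface.
\end{proposition}
\begin{proof}
Adjoin two variables $s=(s_1,s_2)$ of degree 2 if $d=16$, and one variable $s$ of degree 3 if $d=15$. A \emph{lifting} of $C$ is a homogeneous ideal $\tilde I\subset S[s]$ such that $s$ is regular modulo $\tilde I$ and $\tilde I|_{s=0}=I$. Liftings form a locally closed subset of a multigraded Hilbert scheme \cite{HS}. This subset maps to $\cH_d$, and the trivial liftings give a section.

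By adding linear forms in $s$ to the equations, we deform the trivial lifting of a $[400]$ curve in 8 parameters, and that of a $[550]$ curve in 1 parameter. Fibre dimension is upper semicontinuous along the section. So the liftings of a smoothable curve have dimension at least 8 or 1 respectively.

Every lifting contains $I_2$. This is clear for $d=15$. For $d=16$, each of the four quadric generators occurs in a syzygy $\sum l_iQ_i=0$ with independent linear forms $l_i$. If $Q_i$ lifts to $Q_i+a_i(s)$, then $\sum l_ia_i(s)\in\tilde I$, and regularity of $s$ gives $a_i=0$.

The proofs of Lemmas \ref{link}, \ref{solids} and \ref{double} now apply to $\tilde I$, with $s$ adjoined to $z$. So $\tilde I$ has generators of the same shape as $I$, which we choose to reduce to those of $I$. In Lemma \ref{double} the identity $\Delta=0$ persists. Indeed, the coefficients in \eqref{D16} and \eqref{D15} have too small a degree to involve $s$, and $\Delta$ vanishes at $s=0$.

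For $d=16$, a lifting is thus determined by vectors $v_1,v_2\in\CC^8$ with
\[q(p(z)+s_1v_1+s_2v_2)=0.\]
They span an isotropic subspace of $\langle p_0,p_1,p_2\rangle^\perp$. If $\delta\ne0$, this space is nondegenerate of dimension five. Such pairs then depend on $4+3=7$ parameters, which is too few.

For $d=15$ in case \eqref{two}, a lifting replaces $D$ by $D+s\alpha$, where $\alpha\in\CC^2$ and $L\wedge\alpha=0$ on $\ell$. In Lemma \ref{double}(ii) it replaces $f,f'$ by $f+s\alpha$, $f'+s\alpha'$, where $\alpha\cdot u=\alpha'\cdot y$. If the quadric surface is nonsingular, these constants vanish, and the only lifting is the trivial one.
\end{proof}

\section{Curves residual to a plane curve}\label{sec4}

Let $K=(x_0,x_1,k)$, where $k$ has degree $e\le3$. Let $y$ be a linear form such that $x_0,x_1,k,y$ is a regular sequence, and put $S'=S/(y)$. Let $J\subset KS'$ be a Gorenstein ideal of codimension three such that $S'/J$ has regularity four. Then
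\[(J:K)/J\cong\omega_{S'/K}(-2)\cong(S'/K)(e-5).\]
So $J:K=J+(r)$ for a form $r\in S$ of degree $5-e$. Let $I'$ be the preimage of $J$ in $K$. We say that a curve has \emph{type $e$} if
\[I=I'+(r)\quad(e=1,2),\qquad I=I'+(rl-yb)\quad(e=3).\]
For $e=3$ we require $k=l\wedge b$, with $l$ a linear pair and $b$ a quadratic pair.

Any flat deformation of these data deforms $C$. Indeed, $K/I'\cong KS'/J$, and $I+K$ is a complete intersection or a determinantal ideal. It remains to see that $I/I'$ embeds in $S/K$. For $e\le2$ this holds because $rK\subset I'$. For $e=3$, the syzygies of $rl-yb$ modulo $K$ are generated by $l^\perp$ and $b^\perp$, and these give $yk,rk\in I'$.

\begin{lemma}\label{type}
Let $K,y$ be as above. Let $C$ be a curve with $A/K$ Cohen--Macaulay of dimension two, and put $\fb=\Ann(KA)$. Suppose, for some $r$ of degree $5-e$, that either
\begin{enumerate}
\item[\rm(i)] $e\le2$, $\fb=(y)$ and $I=(I\cap K)+(r)$; or
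\item[\rm(ii)] $e=3$, $k=l\wedge b$, $\fb=(y,r)$ and $I=(I\cap K)+(rl-yb)$.
\end{enumerate}
Then $C$ has type $e$. The $h$-vector of $S'/J$ is $(1,3,j,3,1)$, where $j=d-11$ for $e=1$ and $j=d-12$ otherwise.
\end{lemma}
\begin{proof}
Let $J$ be the image of $I\cap K$ in $S'$. Since $K\cap(y)=yK\subset I$, we have $I'=I\cap K$ and an exact sequence
\[0\to\omega_{A/\fb}(-2)\cong KA\to S'/J\to S'/K\to0.\]
So $S'/J$ is Cohen--Macaulay. For $e=1,2,3$ the $h$-vector of $A/K$ is $(1,1,1,1)$, $(1,2,2,1)$, $(1,2,3,1)$. This gives the $h$-vector of $S'/J$, and also that of $A/\fb=S'/(J+(r))$, since $\fb\cong\omega_{A/K}(-2)$. The two differ by the $h$-vector of $(S'/K)(e-5)$. Thus multiplication by $r$ embeds $S'/K$ in $S'/J$, with Cohen--Macaulay cokernel.

Both sequences stay exact in an Artinian reduction. There, a socle element of $S'/J$ is killed by $r$, so it lies in the reduction of $\omega_{A/\fb}(-2)$. That module has a one-dimensional socle, so $J$ is Gorenstein.
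\end{proof}

We will have $4\le j\le6$. Write $J=(\Pf M)$ with $M$ minimal of size $n$ \cite{BE}. If the generators have degrees $d_i$, then $M_{ii'}$ has degree $7-d_i-d_{i'}$. There are at most two quadrics, and by duality the quartic generators correspond to their linear syzygies. So $(d_i)$ is one of
\begin{equation}\label{pat}(2,2,3),\quad(2,2,3,3,4),\quad(2,3,3,3,3),\quad(3,3,3,3,3,3,3).\end{equation}
In the second case $M_{35}=M_{45}=0$, and the quadrics are $y'x'$ with $y'=M_{34}$ and $x'=(M_{15},M_{25})$.

Let $\Lambda$ be the plane $V(K)$ if $e=1$, and the solid $V(x_0,x_1)$ otherwise. Put $\Lambda_0=\Lambda\cap V(y)$. The condition $J\subset KS'$ concerns only $M|_{\Lambda_0}$, so we can deform the data by deforming this restriction. Define $E\subset\Lambda$ by
\[E=V(K,F)\quad(e=1,2),\qquad E=V(x_0,x_1,b-Fl)\quad(e=3),\]
where $F$ is a general form of degree $4-e$. In our applications $E$ is a plane cubic or an intersection of two quadric surfaces.

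\begin{proposition}\label{crit}
Let $C$ have type $e$, with all $d_i\le3$. Suppose that $M|_{\Lambda_0}$ extends to a skew matrix $M_0$ on $\Lambda$ with Pfaffians in $K$. Suppose also that $(M_0,E)$ has a deformation $(M_t,E_t)$ on $\Lambda$ with the following property: for general $t$, the curve $E_t$ is nonsingular, and $\Pf M_t$ defines the disjoint union of $E_t$ and a finite scheme. Then $C$ is smoothable.
\end{proposition}
\begin{proof}
Choose a skew matrix over $S$ which restricts to both $M$ and $M_0$. Its Pfaffian ideal $\tilde J\subset K$ defines a surface $\Sigma$, whose ring $R$ has $\omega_R=R(1)$. We have $I'=\tilde J+yK$, and $\tilde J:K=\tilde J+(\tilde r)$ with $\tilde r\equiv r$ modulo $y$. Deforming the data, we may take $r=\tilde r+yF$ with $F$ general.

Define $s\colon I_ER\to R$ to be zero on $K$, with $s(F)=\tilde r$ if $e\le2$ and $s(b_i-Fl_i)=-l_i\tilde r$ if $e=3$. It is well defined because $\tilde rK=0$ in $R$. The map $y+s$ has image $IR$. It is injective, since $I_ER$ and $IR$ both have positive height in the Cohen--Macaulay ring $R$. Now
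\[0\to R\to\Hom_R(I_ER,R)\to\Ext^1_R(S/I_E,R)\cong(S/I_E)(-1)\to0\]
is exact. So the degree one part of the middle term has dimension 7, and this remains true when the pair $E\subset\Sigma$ is deformed. The map $y+s$, and with it $C$, therefore follows any such deformation.

Deform the matrix by lifting $M_t$, and then add general elements of the ideal of $\Lambda$ to its entries. By Bertini, $\Sigma$ becomes nonsingular off $\Lambda$, since corank five has codimension 10. Along $E_t$ the Pfaffians do not all vanish doubly, so the corank is three and $\Sigma$ has three local equations. Let $\rho$ be the codimension of $E_t$ in $\Lambda$. The differentials of these equations have rank $\rho$ on $\Lambda$, and they are general in the $4-\rho$ normal directions. A general $(3-\rho)\times(4-\rho)$ matrix drops rank in codimension two, so $\Sigma$ is nonsingular along $E_t$.

Thus $\Sigma$ has finitely many singular points and $E_t$ is Cartier. By the exact sequence, the seven sections generate $\cO_\Sigma(E_t)(1)$. A general one vanishes on a nonsingular curve, and $C$ is a limit of such curves.
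\end{proof}

We need two facts about $6\times6$ skew matrices. First, by Kronecker's normal form \cite{Th}, a pencil of singular ones has a common isotropic 4-space. So it can be written as
\begin{equation}\label{kron}N=\begin{pmatrix}X&B\\-B^{\mathsf T}&Y\end{pmatrix}\end{equation}
with the $4\times4$ block $X$ equal to zero. Second, take variables $u_1,\dots,u_4$, and let $B$ have columns $(u_1,u_2,u_3,0)$ and $(0,u_1,u_2,u_3)$. Then the $2\times2$ minors of $B$ span the quadrics in $u_1,u_2,u_3$. If also $Y=0$ and $X$ is $u_4$ times an invertible matrix, then the $4\times4$ Pfaffians of \eqref{kron} span the quadrics in all four variables.

\section{Deformations of curves with an ear}\label{sec5}

Let $C$ have an SSY table and an ear $yK\subset I$, where $K=(x_0,x_1,x_2)$. Then $15\le d\le17$. Both $y\bar A$ and $K\bar A$ contain the socle, so $\dim y\bar A\ge4\ge\dim\bar A/K$. By Lemma \ref{link}, $KA\cong\omega_{A/y}(-2)$ and $A/K$ is the ring of a plane quartic. Hence $I=I'+(r)$, where $I'=I\cap K$ and $r$ is a quartic.

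On a line or plane, regard a skew matrix with degrees \eqref{pat} as a map $\cV\to\cV^*(1)$. Here $\cV=\bigoplus\cO(d_i-3)$ has degree $(n-7)/2$. Suppose the kernel $\cK$ has rank $\kappa\ge3$. Since $\cV/\cK$ embeds in $(\cV/\cK)^*(1)$, its degree is at most $(n-\kappa)/2$. Therefore
\begin{equation}\label{deg}\deg\cK\ge-2.\end{equation}

\subsection{The case $y\notin K$}

\begin{proposition}\label{ear1}
If $y\notin K$, then $C$ is smoothable.
\end{proposition}
\begin{proof}
By Lemma \ref{type}, $C$ has type 1. On the line $\Lambda_0$ we have $\Pf M=0$. So \eqref{deg} gives $\chi(\cK)>0$, and $\cK$ has a section $v\ne0$.

Suppose that $v$ has no nonzero constant entry. Then the degrees are $(2,2,3,3,4)$, and $x'$ vanishes on $\Lambda_0$. The only remaining condition on $M|_{\Lambda_0}$ is
\[y'M_{12}=M_{13}M_{24}-M_{14}M_{23}.\]
This gives five equations in $\CC^{18}$, and the solutions with $y'=0$ have dimension 11. So we may assume that $y'\ne0$ on $\Lambda_0$. Then $I\supset(y,y')(x')$ with four independent forms, and the fifth quadric is divisible by $y$. Lemma \ref{solids} and Proposition \ref{p15} show that $C$ is smoothable.

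Otherwise a change of basis gives $M|_{\Lambda_0}=N\oplus0$, where the zero row belongs to a cubic generator. We may vary $N$ subject to $\Pf N=0$, which is four equations. It is enough to extend $N$ to $N_0$ on the plane $\Lambda$, and to find a deformation with $\Pf N_t=tF+O(t^2)$. Proposition \ref{crit} then applies to $M_t=N_t\oplus0$ and $E_t=V(t^{-1}\Pf N_t)$.

For $(2,2,3)$ the matrix $N$ has a single entry, and we take it to be $tF$.

For $(2,2,3,3,4)$ we have $\Pf N=cM_{12}+b\wedge x'$, with $c$ a constant and $b$ a quadratic pair. These entries lie in $\CC^{15}$, and the solutions with $c=0$ have dimension $10<11$. So we can deform to $c\ne0$, which is the previous case.

For $(2,3,3,3,3)$ we have $\Pf N=b\cdot\xi$, with $b$ a triple of quadrics and $\xi$ a triple of linear forms. These again lie in $\CC^{15}$, and the solutions with $\xi$ of rank at most one have dimension 10. So we may assume that $\xi$ has rank two. Then $b=\xi\times\eta$ with $\eta$ linear. Extend $\xi$ to a system of coordinates on $\Lambda$, write $F=b'\cdot\xi$, and put $b_t=\xi\times\eta+tb'$.

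For seven cubics, put $N$ in the form \eqref{kron} with $X=0$. We may assume that $B$ extends to a general matrix on $\Lambda$, whose minors span the quadrics. Replace the zero block by $tX$. The coefficient of $t$ in $\Pf N_t$ is the sum of the entries of $X$ times the complementary signed minors of $B$. We can choose $X$ so that this is $F$.
\end{proof}

\subsection{The case $y\in K$}
Now $C$ is nonreduced. The image $J$ of $I'$ in $S'=S/(y)$ has codimension only two, but there is still a Pfaffian description. Put $T=S/K$.

\begin{lemma}\label{degen}
There are a skew matrix $M$ over $S$, minimal with degrees as in \eqref{pat}, and a vector $w$, such that
\[I'=(\Pf M-yw)+yK,\qquad Mw\equiv0\bmod K.\]
Over $T$ the matrix $M$ has corank three.
\end{lemma}
\begin{proof}
Put $W=I'/yK$ and consider the exact sequence of $S'$-modules
\[0\to W\to K/yK\to\omega_{A/y}(-2)\to0.\]
The middle term is resolved by the truncated Koszul complex of $K$, ending with $S'(-3)$. The right-hand term has a resolution of length three, ending with $S'(-7)$, and its relations have degree at most 4. The second map is bijective in degree one, so it is injective on linear strands. Hence $W$ is generated in degrees at most 4, with minimal resolution
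\[0\to S'(-7)\xrightarrow{\partial_3}G_2\xrightarrow{\partial_2}G_1\to W\to0.\]
As $W$ has rank one, $G_1$ and $G_2$ have equal rank. The kernel $y(I:y)/yK$ of $W\to J$ begins in degree 5. So the induced map $f\colon G_1\to S'$ gives minimal generators of $J$.

Let $J_1$ be the ideal of entries of $\partial_3$, so that $\Ext^2(W,S')=(S'/J_1)(7)$. The elements $f(a)a'-f(a')a$ vanish in $W$. So multiplication on $W$ by an element of $J$ factors through $S'$, and $J\subset J_1$. The sequence of $\Ext$ modules shows that $S'/J_1$ is an extension of $A/y$ by $T(-4)$. The kernel of $S'/J\to A/y$ is generated by $r$ and killed by $K$. Therefore $J=J_1$.

We now follow \cite{BE}. Choose an alternating product $G_1\times G_1\to G_2$ with $\partial_2(aa')=f(a)a'-f(a')a$. Define a pairing of $G_1$ with $G_2$ by $\partial_3\langle a,c\rangle=f(a)c-a\,\partial_2c$. Then $\langle a,\partial_31\rangle=f(a)$ and $\langle\partial_2c,c\rangle=0$. Since $f$ minimally generates $J_1$, the first identity makes the pairing perfect. The second identifies $\partial_2$ with a skew matrix $M$.

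The entries of $f$ have no common factor. Neither do those of $\Pf M$, because the resolution is exact. So $f=\Pf M$ after scaling. The Hilbert function of $K/yK$ does not depend on the position of $y$, so the degrees are again as in \eqref{pat}.

Lift $M$ to $S$. The generators of $W$ lift to $\Pf M-yw$, and their relations give $Mw\equiv0$ modulo $K$. Finally, $W=K/yK$ at the generic point of $\Lambda$, where it needs three generators.
\end{proof}

\begin{proposition}\label{ear2}
If $y\in K$, then $C$ deforms to a curve with an ear $y_tK$ such that $y_t\notin K$. In particular $C$ is smoothable.
\end{proposition}
\begin{proof}
Let $\mathcal Z$ be the variety of triples $(M,y,w)$ over $T$, of the given degrees, with $\Pf M=yw$ and $Mw=0$. Lemma \ref{degen} gives a point of $\mathcal Z$ with $y=0$. We claim that it lies in the closure of the locus $y\ne0$.

Granting this, lift such a deformation to $S$ and put $I'_t=(\Pf M_t-y_tw_t)+y_tK$. By semicontinuity, $K/I'_t$ is supported on at most a curve. So for general $t$, the Pfaffians of $M_t$ have codimension three in $S/(y_t)$. Their resolution has the same degrees as that of $W$, and hence $I'_t$ is a flat family.

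For $t\ne0$, the space $((I'_t:K)/I'_t)_4$ contains $y_tT_3$ and the quartic of Section \ref{sec4}, so it has dimension at least 11. For $t=0$ it has dimension at most 11, since $I:K=I'+(r,y)$. So $r$ extends to $r_t\in I'_t:K$. As $r_t\notin K$, the family $I'_t+(r_t)$ is flat, and it is the required deformation.

\emph{The claim for $(2,2,3,3,4)$.} Regard $M$ as a 2-form. If $d_i+d_j+d_m=8$, add to $M$ the contraction $t\,\iota_w(e_i\wedge e_j\wedge e_m)$. This stays in $\mathcal Z$ and changes $y$ by $\pm tM_{ab}$, where $a,b$ are the other two indices. So the claim holds if one of $M_{34},M_{15},M_{25}$ is nonzero in $T$. It also holds if $w_1$ or $w_2$ is nonzero, since the same operation adds multiples of these to $M_{34}$. Otherwise $K=(y,M_{15},M_{25})$ and $M_{34}K\subset I$. Then $y$ divides $M_{34}$, which is impossible because $M_{34}$ divides the quadric generators of $J$.

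\emph{The claim when all $d_i\le3$.} The kernel $\cK$ of $M$ on $\Lambda$ is a vector bundle of rank three, and $w$ may vary freely in $H^0(\cK(2))$. We first show that a general $w$ has no zeros.

The bundle $\cK^*$ is generated by its sections outside a finite set. By \eqref{deg} its degree $c$ is at most 2. Two general sections give
\[0\to\cO^2\to\cK^*\to\mathcal I_Z(c)\to0,\]
where $Z$ is empty or lies in a finite intersection of two curves of degree $c$. Such a sheaf $\mathcal I_Z(c)$ is globally generated. Hence so are $\cK^*$ and $\cK(2)=(\bigwedge^2\cK^*)(2-c)$. The map $\cK\to\cV$ is injective on all but finitely many fibres. It is nonzero on every fibre, because its maximal minors have degree at most 2 and cannot vanish to order 3. So we may assume that $w$ lies in the open set $\mathcal U$ of vectors without zeros.

Over $\mathcal U$, the equation $Mw=0$ implies $\Pf M=yw$ for a unique $y$. We show that this part of $\mathcal Z$ is irreducible. The map $M\mapsto Mw$ is the second differential of the Koszul complex of $w$, in degree 5. Since $w$ generates all quintics, the 1-cycles of degree 5 form a vector bundle on $\mathcal U$. Our variety is the kernel of a map to this bundle, with cokernel $H_1(w)_5$. It is enough to check that, for $a>0$, the locus where this cokernel has dimension $a$ has codimension greater than $a$.

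For $n=3$ the cokernel is zero. In general, local duality makes $H_1(w)_5$ dual to $H_{n-4}(w)_{\sigma-8}$, where $\sigma=\sum\deg w_i$. For $n=5$ this is $H_1(w)_1$. It has dimension one where $w_1=0$, which is codimension 3, and vanishes elsewhere. For $n=7$ it is $H_3(w)_6$. If the seven quadrics satisfy $\nu\le4$ independent linear relations, this has dimension $\binom\nu3$, while the codimension is $\nu(\nu-1)$. This proves irreducibility.

It remains to find a point over $\mathcal U$ with $y\ne0$. For $n=3$ take the matrix with $\Pf M=yw$. For $n=5,7$ take $M=N\oplus\left(\begin{smallmatrix}0&y\\-y&0\end{smallmatrix}\right)$ and $w=(\Pf N,0,0)$, with $N$ general.
\end{proof}

\section{Deformations with Betti tables [210], [310] and [430]}\label{sec6}

In this section $I\supset y(x)$ with $x=(x_0,x_1)$, and $16\le d\le18$. We assume that $b_{34}=0$, so that $I$ is generated by quadrics and cubics. If $d=17$ we also assume that $b_{23}=1$. These conditions persist in deformations which keep a product $y(x)$.

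\begin{lemma}\label{split}
The curve $C$ deforms either to a curve of type $2$ for which $A/(x)$ has multiplicity six, or to a curve of type $3$ with $I_2\subset(x)$ and $k\in I+(x)$.
\end{lemma}
\begin{proof}
We move $C$ in a pencil on a surface. Choose $x_1$ independent of $y$, and choose $x_0=y$ if $y\in(x)$. Take general cubics $f,f'\in I$ and put $R=S/(yx_1,f,f')$. Since $\omega_R=R(2)$, we have $\Hom_R(IR,R)/R\cong A$. Let $\varphi$ be a map of degree zero with class $1$. The images of $1+t\varphi$ give a deformation $I_t$ of $I$.

Put $R'=S/(x_1,f,f')$, so that $yR=\Ann_R(x_1)\cong R'(-1)$. The rule $\varphi(ya)=y\varphi'(a)$ defines a map $\varphi'\colon(I:y)R'\to R'$. It is not a multiple of the inclusion, for otherwise $y$ would kill the class of $\varphi$. As $x_0$ is regular on $R'$, it follows that $\varphi'(x_0)\notin(x)$. Since $I_t\supset y(x_0+t\varphi'(x_0),x_1)$, we may assume from now on that $y\notin(x)$.

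Because $b_{34}=0$, the linear forms in $\bar A$ killing $y$ lie in $(x)$, and those killing $(x)$ are multiples of $y$. By duality, $y\bar A$ has Hilbert function $(0,1,2,2,1)$, and $\bar A/(x)$ has Hilbert function $(1,2,2,1)$ or $(1,2,3,1)$. As $A/(x)$ surjects onto $yA$, its multiplicity is 6 or 7.

\emph{Multiplicity 7.} Now $A/(x)$ is Cohen--Macaulay with $h$-vector $(1,2,3,1)$, so $I_2\subset(x)$. The reduction of $\Ann(x)$ has Hilbert function $(0,1,3,2,1)$. Hence $\Ann(x)=(y,r)$ for a quadric $r$. By Hilbert--Burch, $y$ and $r$ satisfy three cubic relations over $S/(x)$. One is the Koszul relation, and we write the others as $rl-yb$. The ideal of $A/(x)$ is generated by the minors $rl-yb$ and $k=l\wedge b$. These are not all divisible by $y$ modulo $(x)$. Adding multiples of the Koszul relation to the others, we can arrange that $k\notin(x,y)$. Lemma \ref{type}(ii) applies.

\emph{Multiplicity 6.} Now multiplication by $y$ has constant rank, in the sense of the proof of Lemma \ref{link}. So $A/\Ann(y)$ is Cohen--Macaulay with $h$-vector $(1,2,2,1)$ and Gorenstein reduction. Hence $I:y=(x,k,r)$ for a quadric $k$ and a cubic $r$. We can take $r\in I$, because $\dim(\bar A/(x))_3=1$. If $k\notin(x,y)$, then Lemma \ref{type}(i) applies to $K=(x,k)$.

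Suppose instead that $k$ vanishes on the plane $\Lambda_0=V(x,y)$. We may then take $k\in(y)$. Use the pencil again, with $f'=r$ and with $f=a_0x_0+a_1x_1+zk$ a general cubic in $I\cap K$. Up to scale and a multiple of the inclusion, $\varphi'$ sends $(x_0,k)$ to $(z,-a_0)$. So
\[I_t\supset yK_t,\qquad K_t=(x_0+tz,\ x_1,\ k-ta_0).\]
If $a_0\ne0$ on $\Lambda_0$, then $y$ is regular modulo $K_t$, and one of the cases already treated applies.

To arrange this, note that $KA\cong\omega_{A/y}(-2)$ is supported on a curve. So the relations on $x_0,x_1,k$ have rank three at the generic point of $\Lambda_0$. By duality, the minimal relations of degree at least 4 correspond to linear syzygies among the quadrics defining $A/y$. There are at most two such quadrics, and so at most one such relation. The relations of degree at most 3 therefore have rank at least two, and $(a_0,a_1)\neq0$ on $\Lambda_0$. A general basis of $(x)$ gives $a_0\ne0$.
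\end{proof}

Suppose that $C$ has type 2 or 3, that $J$ is a complete intersection $(2,2,3)$, and that $E$ is a curve. Then $C$ is smoothable. Indeed, deform $E$ to a nonsingular curve $E_t$, and the three entries of $M_0$ to general forms vanishing on $E_t$. Proposition \ref{crit} applies.

\subsection{Curves of type 2}

\begin{proposition}\label{t2}
The curves of type $2$ in Lemma \ref{split} are smoothable.
\end{proposition}
\begin{proof}
On the plane $\Lambda_0$ we have $\Pf M=kz$ for a vector $z\ne0$, and $Mz=0$. If $z$ has a nonzero constant entry, a change of basis gives $M|_{\Lambda_0}=0\oplus X$ with $\Pf X=k$. We may then vary $X$ freely.

Let $d=16$, with degrees $(2,2,3,3,4)$. If both quadrics $y'x'$ lay in $(x)$, then $I$ would contain the ear $y'(y,x')$ or the product $(x)(y,y')$. This contradicts $b_{34}=0$. So $z$ has a nonzero constant entry. For general $X$ the entries of degree 0 are nonzero, and $J$ is a complete intersection. This settles $d=16$.

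For $d=17,18$ we reduce to the form $M|_{\Lambda_0}=Z\oplus X$, with $X$ a linear $4\times4$ matrix. If $d=17$, the third quadric of $I$ is not in $(x)$, or it would give a second linear syzygy. So we can take $Z=(0)$ and $z=(1)$.

If $d=18$, the entries of $z$ are linear. Suppose they are all multiples of one form $z_0$. Then $I+(x)=(x,r,ky,kz_0)$, and $rk\in I'$ gives $r\in(x,y,z_0)$. This makes the multiplicity of $A/(x)$ seven, which is excluded. So after a change of basis $z$ has two or three independent entries, followed by zeros. Every skew matrix killing $z$ then has Pfaffian vector divisible by $z$, and we may take a general such matrix. Let $Z$ be the skew $3\times3$ matrix whose Pfaffians are the first three entries of $z$.

With three independent entries, the first three columns of $M$ consist of Koszul relations. The upper left block is a nonzero multiple of $Z$, and a constant congruence clears the off-diagonal blocks. With two independent entries $z_0,z_1$, a change of basis gives $Z\oplus X$, except for four entries joining index 3 to the block $X$. The general $X$ is invertible at the point $z_0=z_1=0$. So these four entries form a vector $Xc+z_0c_0+z_1c_1$ with $c,c_0,c_1$ constant, and a constant congruence removes it. In both cases we now drop the last four entries of $z$.

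The Pfaffians of $Z\oplus X$ are $(\Pf X)z$, so we may take $Z$ and $X$ general. Every quadric on $\Lambda$ which restricts to $\Pf X$ is $\Pf(X+yX_1)$ for a constant $X_1$. This holds because the coefficients of $X$ span a nondegenerate 3-space in the quadratic space $\bigwedge^2\CC^4$. So we may assume that $Z$ and $X$ extend to general matrices on $\Lambda$, with $\Pf X=k$.

Since $k$ is nonzero where $z=0$, we can write $F\equiv a\cdot z$ modulo $k$. For a general $c\in\CC^4$ put
\[M_t=\begin{pmatrix}Z&t\,ac^{\mathsf T}\\-t\,ca^{\mathsf T}&X\end{pmatrix}.\]
Its Pfaffians are $kz$ and $t(a\cdot z)\xi$, where $\xi$ is the vector of coefficients of the 3-form $c\wedge X$. The loci $z=0$ and $\xi=0$ are finite and miss $E$. Away from them the Pfaffians define $E=V(k,F)$. Proposition \ref{crit} applies.
\end{proof}

\subsection{Curves of type 3}

\begin{proposition}\label{t3}
The curves of type $3$ in Lemma \ref{split} are smoothable.
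\end{proposition}
\begin{proof}
As $I_2\subset(x)$, we have $d\ne17$. Since $k\in I+(x)$, the vector $k^{-1}\Pf M$ on $\Lambda_0$ has a nonzero constant entry. So $M|_{\Lambda_0}=N\oplus0$, and the only equation on the data is $\Pf N=l\wedge b$ on $\Lambda_0$.

On this plane, $(l,b)\mapsto l\wedge b$ is a map $\CC^{18}\to\CC^{10}$. In the fibre over a nonzero cubic, the part with $l_0,l_1$ independent has dimension $1+4+3$, and the rest has dimension at most $2+6$. So the map is flat there, and $(l,b)$ can follow any deformation of $N$. We may therefore assume that $N$ is general. Then $\Pf N$ is irreducible, so $l_0,l_1$ are independent on $\Lambda_0$.

Triples $(N,l,b)$ with this last property form an irreducible variety $\mathcal X_0$. Indeed, for fixed $l$ the matrix $N$ is singular at one given point, and $b$ ranges over an affine space. We take a general point of $\mathcal X_0$. For $d=16$ the ideal $J$ is then a complete intersection, and we are done.

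Let $d=18$. Let $\mathcal X$ be the variety of triples $(N,l,b)$ on the solid $\Lambda$ with $\Pf N=l\wedge b$ and $l_0,l_1$ independent. For fixed $l$, the condition on $N$ is that it be singular along the line $L=V(l)$. So $\mathcal X$ is irreducible, by the normal form \eqref{kron}.

The $4\times4$ Pfaffians of a general $N$ span the quadrics on $\Lambda$. Hence $N\mapsto(N|_{\Lambda_0},\Pf N)$ dominates the pairs consisting of a matrix on $\Lambda_0$ and a cubic extending its Pfaffian. The variety $\mathcal X_0$ also dominates these pairs, since every cubic surface contains a line. So $\mathcal X$ dominates $\mathcal X_0$, and we may assume that our data come from a general point of $\mathcal X$. In particular the cubic surface $\Phi=V(k)\subset\Lambda$ is nonsingular.

Let $N^*$ be the matrix of signed $4\times4$ Pfaffians, so that $NN^*=k$. Choose a basis in which $N|_L$ has the form \eqref{kron} with $X=0$. Then the last column of $N^*$ vanishes on $L$, and we write it as
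\[N^*e_6=l_0u_0+l_1u_1.\]
Its entries are the Pfaffians of a $5\times5$ matrix which has rank two on $L$ and is otherwise general. So they vanish simply along $L$, and at only finitely many other points.

On $\Phi$ the pairs $l$ and $b-Fl$ are proportional. Locally they are $\lambda_Lc$ and $\lambda_Ec$, where $\lambda_L,\lambda_E$ are equations of $L,E$ and the pair $c$ has no zeros. By the previous paragraph, $u=c_0u_0+c_1u_1$ has finitely many zeros. As $F$ varies, $E$ moves in the base point free system $|\cO_\Phi(L)(1)|$. So it is nonsingular and misses these zeros. Rename $b-Fl$ as $b$, and put $\gamma=b_0u_0+b_1u_1$. Then $l_0\gamma=b_0N^*e_6+ku_1$, so $k$ divides $N\gamma$. Hence $\gamma=N^*\beta$ for a linear vector $\beta$. The matrix
\[M_t=\begin{pmatrix}N&t\beta\\-t\beta^{\mathsf T}&0\end{pmatrix}\]
has Pfaffians $k$ and $\pm t\gamma$, and $\gamma=\lambda_Eu$ on $\Phi$. Proposition \ref{crit} applies.
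\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{comp}]
Curves with table $[420]$ are smoothable by Lemma \ref{six}. Curves with an ear are smoothable by Propositions \ref{ear1} and \ref{ear2}. Every other curve with an SSY table falls under Proposition \ref{quad}. In case (i) it is smoothable by Lemma \ref{split} and Propositions \ref{t2} and \ref{t3}. In case (ii) it lies in [441b]a or [562]b, by Lemmas \ref{solids} and \ref{double}. This proves part (i) of the theorem. Parts (ii) and (iii) are Propositions \ref{p16}, \ref{p15} and \ref{obs}. Part (iv) follows from Lemma \ref{six}, since smoothability is a closed condition.

For $d=15,16$ the smoothable curves form an irreducible closed subset of $\cH_d$, of dimension 65 or 68. Its complement is a nonempty open subset of [562]b or [441b]a. That family is irreducible of the same dimension, and the corollary follows.
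\end{proof}

\end{document}
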